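\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{question}{Question}

\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tri}{\mathcal{T}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\pw}{\operatorname{pw}}

\title{On the Width of Arbitrary JSJ Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Husz\'ar and Spreer proved that the treewidth and the pathwidth of the JSJ graph of a closed, orientable, irreducible 3-manifold $\M$ are bounded linearly in those of $\M$, provided that the JSJ pieces are glued by sufficiently complicated maps. They asked whether any such bound holds for arbitrary gluings. We show that it does, and we determine the best possible factor. The JSJ graph always has treewidth at most $\frac32\tw(\M)+6$ and pathwidth at most $\frac32\pw(\M)+6$. The earlier, conditional factors were $18$ and $12$.

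We also construct 3-manifolds of unbounded treewidth for which both inequalities are equalities up to a universal additive constant. As a by-product, every closed, orientable 3-manifold of Heegaard genus $g$ has pathwidth at most $2g+12$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many hard problems about a triangulated 3-manifold become tractable when the dual graph of the triangulation has small treewidth \cite{BD,BMS}. The reach of these algorithms is measured by the \emph{treewidth} $\tw(\M)$ of a 3-manifold $\M$, the minimum treewidth of the dual graph over all triangulations of $\M$. The \emph{pathwidth} $\pw(\M)$ is defined in the same way. Upper bounds are known in terms of the Heegaard genus \cite{HMT,HS19} and the hyperbolic volume \cite{MP}.

Lower bounds are scarcer, since they must apply to every triangulation. Husz\'ar, Spreer and Wagner \cite{HSW} obtained one from the Heegaard genus when $\M$ is non-Haken. For manifolds containing incompressible tori, Husz\'ar and Spreer considered the dual graph $\Gamma(\D)$ of the JSJ decomposition $\D$ and proved \cite[Theorem~1]{HS} that
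\[
 \tw(\Gamma(\D))\le 18\,(\tw(\M)+1)\qquad\text{and}\qquad \pw(\Gamma(\D))\le 4\,(3\pw(\M)+1)
\]
if the gluings are \emph{sufficiently complicated}. This means that all incompressible surfaces and strongly irreducible Heegaard surfaces, up to a genus depending on the width of $\M$, can be isotoped off the JSJ tori. They asked \cite[Question~1]{HS} whether $\tw(\Gamma(\D))$ gives any lower bound on $\tw(\M)$ without this hypothesis. To our knowledge the question has remained open and the constants have not been improved; see \cite{BH} for a recent account of the area.

\paragraph{The main result.} We remove the hypothesis and lower both factors to $3/2$.

\begin{theorem}[Unconditional width inheritance]\label{thm:main}
Let $\M$ be a closed, orientable, irreducible $3$-manifold with JSJ decomposition $\D$. Then
\begin{equation}\label{eq:main}
 \tw(\Gamma(\D))\le \tfrac32\tw(\M)+6\qquad\text{and}\qquad \pw(\Gamma(\D))\le \tfrac32\pw(\M)+6 .
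\end{equation}
\end{theorem}

\paragraph{An extremal construction.} Only the additive constants in \eqref{eq:main} leave room for improvement.

\begin{theorem}[Sharpness]\label{thm:sharp}
There is a constant $C$ such that for every $g\ge4$ there is a closed, orientable, irreducible $3$-manifold $\M_g$, with JSJ decomposition $\D_g$, satisfying
\[
 3g-4\le\tw(\Gamma(\D_g))\le\pw(\Gamma(\D_g))\qquad\text{and}\qquad 2g-6\le \tw(\M_g)\le\pw(\M_g)\le 2g+C .
\]
In particular, the factor $3/2$ is optimal in both inequalities of Theorem~\ref{thm:main}.
\end{theorem}

\paragraph{Applications.} Theorem~\ref{thm:main} extends, with the same constants, to the summands of a reducible manifold (Corollary~\ref{cor:summand}). It makes the high-distance gluings in the construction of \cite{HS} unnecessary, which brings that construction down to linear size (Corollary~\ref{cor:linear}). The triangulations behind Theorem~\ref{thm:sharp} also give $\pw(\M)\le 2g+12$ for manifolds of Heegaard genus $g$ (Corollary~\ref{cor:genus}). For $g\ge8$ this improves the bound $4g-2$ of \cite{HS19}.

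\paragraph{Outline of the proof of Theorem~\ref{thm:main}.} As in \cite{HS,HSW}, we route the dual graph of a triangulation along a tree and obtain a separating surface for each arc of the tree. We do not use Heegaard splittings, and we let these surfaces cross the JSJ tori. A curve on a JSJ torus cannot bound essential annuli on both sides, so after simplification each surface has few curves of intersection with the tori. Because the surface separates, it meets every torus an even number of times. Hence it meets few JSJ pieces.

It remains to control the tori that end up between the surfaces. For this we start with the tori in least-weight normal position. Every such torus then uses up some Euler characteristic on two of the neighboring surfaces. A lemma on sparse graphs shows that this amount pays for the torus.

The counting of parallel normal pieces goes back to Kneser and Haken. The restriction on annuli is a familiar way to bound the \emph{number} of JSJ pieces. See Scharlemann and Schultens \cite{SS} and, in group-theoretic form, Sela \cite{Sela} and Weidmann \cite{Weid}.

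\paragraph{Organization of the paper.} Section~\ref{sec:prelims} collects background, and Section~\ref{sec:levels} sets up the surfaces. Theorems~\ref{thm:main} and~\ref{thm:sharp} are proved in Sections~\ref{sec:main} and~\ref{sec:sharp}. Applications and open problems follow in Sections~\ref{sec:appl} and~\ref{sec:disc}. The Appendix contains the proof of the graph lemma.

\section{Preliminaries}\label{sec:prelims}

\subsection{Graphs}

Graphs are finite and may have loops and parallel arcs. They have \emph{nodes} and \emph{arcs}, while triangulations have \emph{vertices} and \emph{edges}. A \emph{tree decomposition} of a graph $G$ assigns a \emph{bag} of nodes of $G$ to each node of a tree. The ends of each arc of $G$ must share a bag, and the bags containing any given node of $G$ must form a non-empty subtree. The \emph{width} is the largest size of a bag minus one. The \emph{treewidth} $\tw(G)$ is the least width of a tree decomposition, and the \emph{pathwidth} $\pw(G)$ is the least width when the tree is a path. The following lemma is proved in the Appendix.

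\begin{lemma}\label{lem:graph}
Let $\Phi$ be a graph with $a$ arcs, let $X_1,X_2,X_3\subseteq V(\Phi)$, and let $w$ be a real number with
\[
 |X_i|\le w\quad(i=1,2,3)\qquad\text{and}\qquad \tfrac12\bigl(|X_1|+|X_2|+|X_3|\bigr)+\tfrac14a\le w .
\]
Then $\Phi$ has a tree decomposition with bags of size at most $w+\frac{17}4$ in which each $X_i$ is contained in a bag. If $X_3=\emptyset$, it can be chosen to be a path decomposition with $X_1$ in the first bag and $X_2$ in the last.
\end{lemma}

\subsection{Manifolds}

All surfaces and 3-manifolds are compact and orientable. We refer to \cite{Hatcher,Schultens} for the basic notions.

\paragraph{Triangulations and normal surfaces.} A \emph{triangulation} $\tri$ presents a 3-manifold as finitely many tetrahedra with faces identified in pairs. Its \emph{dual graph} $\Gamma(\tri)$ has a node for each tetrahedron and an arc for each identification. It is 4-regular when the manifold is closed. The \emph{weight} of a surface in general position is the number of points in which it meets the edges. A surface is \emph{normal} if it meets each tetrahedron in triangles and quadrilaterals of the standard types. In an irreducible manifold, a closed incompressible surface, connected or not, can be isotoped to a normal surface without increasing its weight.

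\paragraph{The JSJ decomposition.} An irreducible 3-manifold with empty or incompressible toroidal boundary contains a family $\TT$ of disjoint incompressible tori that cuts it into Seifert fibered and atoroidal \emph{pieces}. A minimal such family is unique up to isotopy \cite{JS,Joh}, \cite[Theorem~1.9]{Hatcher}, and defines the \emph{JSJ decomposition} $\D$. The graph $\Gamma(\D)$ has the pieces as nodes and the tori as arcs.

A simple closed curve on a JSJ torus is \emph{trivial} if it bounds a disk there, and \emph{essential} otherwise. Essential curves are not null-homotopic in the manifold. Their isotopy classes on the torus are called \emph{slopes}. A properly embedded annulus in a piece is \emph{essential} if its boundary curves are essential and it is not boundary-parallel. We use three standard facts. For the first two see \cite[Section~1.2]{Hatcher}, and for the third see \cite[Section~1.6]{AFW}.

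\begin{enumerate}
\item[(J1)] A piece that contains an essential annulus has a Seifert fibering in which this annulus is a union of fibers.
\item[(J2)] All Seifert fiberings of a manifold with boundary induce the same slopes on the boundary, unless the manifold is a solid torus, $T^2\times I$, or the twisted $I$-bundle over the Klein bottle.
\item[(J3)] Suppose that disjoint incompressible tori cut the manifold into Seifert fibered and atoroidal pieces, none of which is $T^2\times I$. They are the JSJ tori if and only if there is no torus whose adjacent pieces admit Seifert fiberings that induce the same slope on it.
\end{enumerate}

Call a slope on a JSJ torus \emph{annular on a given side} if it is represented by a boundary curve, on that side, of an essential annulus.

\begin{lemma}\label{lem:jsj}
Let $\M$ be closed and irreducible, and suppose that $\Gamma(\D)$ has at least three nodes. For every JSJ torus $T$,
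\begin{enumerate}
\item[(a)] no slope is annular on both sides of $T$, and
\item[(b)] on at least one side of $T$, at most one slope is annular.
\end{enumerate}
\end{lemma}

\begin{proof}
No piece is a solid torus. By minimality, a piece $T^2\times I$ would be glued to itself and would be the only piece. Now (a) follows from (J1) and (J3). If (b) fails, then by (J1) and (J2) both sides of $T$ are twisted $I$-bundles over the Klein bottle. These have connected boundary, so $\Gamma(\D)$ would have two nodes.
\end{proof}

\section{Routings and Level Surfaces}\label{sec:levels}

In this section $\tri$ is a triangulation of a closed 3-manifold $\M$.

\subsection{Routings}

A \emph{routing} of $\tri$ is a tree $H$ of maximum degree at most three whose leaves are the tetrahedra and the triangles of $\tri$. Its other nodes are called \emph{inner}. Each of the four faces of a tetrahedron $\sigma$ determines a \emph{route}, namely the path in $H$ from $\sigma$ to the corresponding triangle. Routes are counted with multiplicity. The \emph{congestion} is the largest number of routes through an inner node. The routing is \emph{linear} if the inner nodes form a path.

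The next lemma is a variant of known comparisons between congestion and treewidth \cite{Bienstock,HW}.

\begin{lemma}\label{lem:routing}
The triangulation $\tri$ has a routing of congestion at most $2\tw(\Gamma(\tri))+4$ and a linear routing of congestion at most $2\pw(\Gamma(\tri))+4$.
\end{lemma}

\begin{proof}
We identify triangles with arcs of $\Gamma(\tri)$. Take a tree decomposition of width $k$. For each triangle, attach a new leaf to a bag containing both of its ends. Repeatedly delete all other leaves, and split the nodes of degree greater than three. This gives a tree of maximum degree at most three whose leaves are the triangles. The faces of a tetrahedron $\sigma$ span a subtree $K_\sigma$, and every point of the tree lies in at most $k+1$ of these subtrees.

Some arc of $K_\sigma$ separates two faces of $\sigma$ from the other two. Indeed, if two faces of $\sigma$ are identified, take the arc at that leaf. Otherwise take an arc between the two branch nodes of $K_\sigma$. Subdivide this arc by a new node and attach the leaf $\sigma$ there. Four routes of $\sigma$ pass through the new node. At most two pass through any other inner node of $K_\sigma$, and none through inner nodes outside $K_\sigma$. So the congestion is at most $2(k+1)+2$.

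Given a path decomposition of width $k$, choose for each triangle a bag containing its ends, and list the triangles in the order of these bags. The faces of $\sigma$ span an interval of the list, and every position lies in at most $k+1$ of these intervals. Insert $\sigma$ into the gap following the second of its four faces, counted with multiplicity. Now take a path with one node for each entry of the list, and attach the entry to that node as a leaf. A tetrahedron $\sigma$ sends at most two routes through any inner node, with two exceptions. It sends four through its own node, and it may send three through the node of a triangle formed by two of its faces. Each inner node is exceptional for at most one tetrahedron, so the congestion is again at most $2(k+1)+2$.
\end{proof}

\subsection{Level surfaces}

Fix a routing $H$, and let $m_e$ be the number of routes through an arc $e$ of $H$. Let $\M^\circ$ be $\M$ with a small open ball removed around each vertex. It is the union of an \emph{edge handle} $D^2\times I$ around each edge, a \emph{face handle} $\mathrm{Hex}\times I$ around each triangle, and a ball inside each tetrahedron. Here the hexagon $\mathrm{Hex}$ is the truncated triangle. We construct a surface in $\M^\circ$ and label its complement by nodes of $H$.

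The ball inside a tetrahedron $\sigma$ gets the label $\sigma$. Suppose that a triangle $f$ lies between the tetrahedra $\sigma$ and $\sigma'$, which may coincide. Walk in $H$ along the route from $\sigma$ to $f$, and then along the route from $f$ to $\sigma'$. For each step, in order, place a \emph{sheet} $\mathrm{Hex}\times\{\mathrm{pt}\}$ in the face handle of $f$. The sheets cut the handle into \emph{slabs}, which we label by the successive nodes of the walk.

Around an edge handle, the labels along $\partial D^2$ now spell a closed walk in $H$. A closed walk in a tree reduces to a constant walk by repeatedly cancelling two consecutive, mutually inverse steps. Carry out such a reduction, cancelling first the two steps of each visit to a leaf. Join the two points of $\partial D^2$ in each cancelled pair by a chord. The chords are disjoint, and the labels extend to the regions between them. For each chord $c$ add the \emph{strip} $c\times I$.

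The sheets and strips form a properly embedded, two-sided surface $\Sigma^\circ\subset\M^\circ$. Cap off its boundary by disjoint disks in the vertex balls to get a closed surface $\Sigma$. The labels extend over the balls, and they have the following property.

\begin{enumerate}
\item[(L)] The labels on the two sides of any component of $\Sigma$ are the two ends of an arc of $H$.
\end{enumerate}

Thus a path in $\M$ transverse to $\Sigma$ traces a walk in $H$. The \emph{level surface} $\Sigma_e$ is the union of the components that belong to the arc $e$. The surface $\Sigma_e^\circ=\Sigma_e\cap\M^\circ$ has exactly $m_e$ sheets, and each of its components has non-empty boundary. By our choice of the first cancellations, the part of $\M^\circ$ labeled by any given leaf is a ball.

\subsection{Tori of least weight}\label{ssec:tori}

Assume now that $\M$ is irreducible and that $\Gamma(\D)$ has at least three nodes. Choose the union $\TT$ of the JSJ tori to be normal and of least weight in its isotopy class. We may assume that $\TT$ misses the vertex balls, meets edge handles in disks $D^2\times\{\mathrm{pt}\}$, and meets face handles in bands $(\text{normal arc})\times I$.

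The normal arcs cut each sheet into rectangles and one \emph{central hexagon}. Let $R$ be a component of $\Sigma^\circ$ cut along $\TT$, and let $h(R)$ be its number of central hexagons. The hexagons and rectangles of $R$ are joined by pieces of strips. Three ends of such pieces are attached to each central hexagon, and two to each rectangle. Therefore
\begin{equation}\label{eq:euler}
 \chi(R)=-h(R)/2 .
\end{equation}

Consider the parts of the edge and face handles that lie between two consecutive parallel disks or bands of $\TT$. In $\M$ cut along $\TT$ they form an $I$-bundle $\mathcal B$ over a surface, whose fibers end on $\TT$. The edges of $\tri$ meet $\mathcal B$ in finitely many fibers. An embedded annulus that is a union of fibers of $\mathcal B$ is called \emph{vertical}.

\begin{lemma}\label{lem:vertical}
A vertical annulus with essential boundary curves is essential.
\end{lemma}

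\begin{proof}
Such an annulus $A$ is not contained in a face handle, so it passes through an edge handle. After an isotopy of its base curve, we may assume that this curve lies in the interior of the base and that $A$ contains a fiber which is a segment of an edge of $\tri$.

Suppose that $A$ is parallel, across a solid torus $U$, to an annulus $A_1\subset\TT$. Push $A$ slightly away from $U$ to get a vertical annulus $A^+$ disjoint from the edges. It is parallel to an annulus $A_1^+\subset\TT$ that contains $\partial A$, and so $A_1^+$ meets the edges. Replacing $A_1^+$ by $A^+$ is an isotopy of $\TT$ that lowers the weight, a contradiction.
\end{proof}

We say that a torus $T$ of $\TT$ \emph{touches} an arc $e$ of $H$ if $T$ contains a side of a central hexagon of $\Sigma_e^\circ$.

\begin{lemma}\label{lem:touch}
Let $F$ be a component of $T$ cut along $\Sigma$, with label $t$. If $F$ contains an essential curve of $T$, then $t$ is an inner node, and $T$ touches at least two arcs incident to $t$.
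\end{lemma}

\begin{proof}
The part of $\M^\circ$ labeled by a leaf is a ball, so $t$ is inner. Thus $F$ consists of bands in slabs labeled $t$ and of disks in edge handles. Since routes are paths, the two sheets bounding such a slab belong to two different arcs at $t$. It therefore suffices to find a band of $F$ whose normal arc is a side of a central hexagon.

Suppose there is none, and fix a side of $F$. Cut the handles along $\Sigma$ and $\TT$, and consider the cells adjacent to $F$ on that side. Each is a rectangle times an interval in a slab, or a region of $D^2$ times a segment in an edge handle. These cells form a connected $I$-bundle $B$, and $F$ is a component of its horizontal boundary. A second component cannot lie on the spheres $\partial\M^\circ$, because $F$ contains a curve that is not null-homotopic. Hence $B\subseteq\mathcal B$.

If a curve of $\partial F$ is essential, then it lies on a vertical boundary annulus of $B$. By Lemma~\ref{lem:vertical} its slope is annular. This holds on both sides of $T$, contrary to Lemma~\ref{lem:jsj}(a).

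Otherwise $F$ is $T$ with some disks removed. If $B$ is a product, every slope of $T$ is represented on the boundary of a vertical annulus. If $B$ is twisted, then $F$ is the orientation double cover of the base, so the base is a Klein bottle with holes. The Klein bottle has a non-separating two-sided curve, and a curve that cuts it into two M\"obius bands. These lift to different slopes on $T$, and they are the base curves of two vertical annuli. In either case, Lemma~\ref{lem:vertical} gives two annular slopes. This holds on both sides of $T$, contrary to Lemma~\ref{lem:jsj}(b).
\end{proof}

\section{The Main Result}\label{sec:main}

We prove the following statement about routings.

\begin{proposition}\label{prop:main}
Let $\M$ be closed, orientable and irreducible, and suppose that some triangulation of $\M$ has a routing of congestion at most $m$. Then $\tw(\Gamma(\D))\le(3m+13)/4$. If the routing is linear, then $\pw(\Gamma(\D))\le(3m+13)/4$.
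\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k$ be $\tw(\M)$ or $\pw(\M)$, respectively. By Lemma~\ref{lem:routing} we can take $m=2k+4$, which gives the bound $\frac32k+\frac{25}4$. An integer not exceeding this number is at most $\frac32k+6$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We may assume that $\Gamma(\D)$ has at least three nodes. Let $H$, $\Sigma$ and $\TT$ be as in Section~\ref{sec:levels}. The word ``touches'' always refers to this initial position. The proof has four stages.

\medskip\noindent\textit{1. Surgery and isotopy.}
Suppose that $\Sigma\cap\TT$ contains a trivial curve. Choose an innermost one, bounding a disk $D\subset\TT$, and surger $\Sigma$ along $D$. Give the thickened disk the label found on the other side of $\Sigma$ along $\partial D$. This preserves (L) and removes exactly one curve of intersection. Repeat until no trivial curve is left, and call the result $\Sigma'=\bigcup_e\Sigma'_e$. We keep all components, including spheres. As an abstract surface, $\Sigma'_e$ is obtained by cutting $\Sigma_e^\circ$ along its trivial curves and capping off all boundary circles.

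Next, suppose that some component $A$ of $\Sigma'$ cut along the tori is a boundary-parallel annulus in its piece. Isotope the torus across the solid torus of parallelism and slightly beyond $A$. This removes at least two curves of intersection and creates none. Repeat as long as possible. We write $\TT'$ for the final position of $\TT$, and $T'$ for that of a torus $T$. An essential curve of $\Sigma\cap\TT$ \emph{survives} if it belongs to $\Sigma'\cap\TT'$. By construction,
\begin{equation}\label{eq:taut}
 \text{every annulus component of $\Sigma'$ cut along $\TT'$ is essential.}
\end{equation}

\medskip\noindent\textit{2. Subtrees for tori and pieces.}
Each $T'$ either misses $\Sigma'$ or is cut by it into a cyclic sequence of annuli. The labels trace a closed walk in $H$, possibly constant. Let $H_T$ be the subtree covered by this walk. An arc $e$ belongs to $H_T$ exactly when $T'$ meets $\Sigma'_e$. In that case there are at least two curves of intersection, since a closed walk in a tree uses every arc an even number of times. The same argument, applied between the surgeries and the isotopies, shows that $T\cap\Sigma_e$ contains an even number of essential curves.

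On $T$, the surgeries only relabel disks, and the isotopies introduce no new labels. So every node of $H_T$ labels a component of $T$ cut along $\Sigma$ that contains an essential curve. By Lemma~\ref{lem:touch},
\begin{equation}\label{eq:touch}
 \text{every node $t$ of $H_T$ is inner, and $T$ touches at least two arcs at $t$.}
\end{equation}

For a piece $v$, let $H_v$ be the smallest subtree of $H$ that contains $H_T$ for all tori $T$ incident to $v$. It contains no leaf of $H$. For an arc $e$ of $H$ put
\[
 X_e=\{v: e\in H_v\},\qquad z_e=\#\{T: T\text{ touches }e\text{ and }e\notin H_T\}.
\]

\medskip\noindent\textit{3. Counting on a level surface.}
We show that every arc $e$ satisfies
\begin{equation}\label{eq:count}
 |X_e|+\tfrac14z_e\le\tfrac34m_e .
\end{equation}

Cut $\Sigma_e^\circ$ along its trivial curves. For a component $S$ of the result, let $g_S$ be its genus, $n_S\ge1$ its number of boundary circles, and $h_S$ its number of central hexagons. Let $\widehat S$ be the corresponding closed component of $\Sigma'_e$. Among the essential curves of $\Sigma\cap\TT$ on $S$, let $r_S$ be the number that survive and $q_S$ the number that do not. None of these curves bounds a disk in $\widehat S$, so $r_S=q_S=0$ if $g_S=0$. Put $\varepsilon_S=1$ if $g_S\ge1$ and $\varepsilon_S=0$ otherwise. By \eqref{eq:euler},
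\[
 h_S=2(2g_S-2+n_S),\qquad \sum_S h_S=m_e .
\]
Components with $h_S=0$ are annuli and have $r_S=q_S=\varepsilon_S=0$. All sums below run over the components with $h_S>0$.

First we claim that
\begin{equation}\label{eq:X}
 |X_e|\le\sum_S\bigl(\tfrac12r_S+\varepsilon_S\bigr).
\end{equation}
Regard the pieces as the components of $\M$ cut along $\TT'$. Every $v\in X_e$ meets a component of $\Sigma'_e$ of positive genus. This is clear if a boundary torus of $v$ meets $\Sigma'_e$. Otherwise two boundary tori of $v$ have their labels on different sides of $e$, and a path in $v$ between them crosses $\Sigma'_e$ an odd number of times. Each sphere of $\Sigma'_e$ misses $\TT'$ and bounds a ball, which contains no incompressible torus. So the path crosses each sphere an even number of times, and it must cross some other component.

Now consider the subgraph of $\Gamma(\D)$ formed by the pieces and tori that meet components of $\Sigma'_e$ of positive genus. It has at most $\sum\varepsilon_S$ connected components and, by Stage~2, at most $\frac12\sum r_S$ arcs. The number of its nodes is at most the sum of these two numbers, which proves \eqref{eq:X}.

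Second, we claim that
\begin{equation}\label{eq:z}
 z_e\le\sum_S\bigl(\tfrac12q_S+n_S\bigr).
\end{equation}
If $T$ is counted by $z_e$, then some curve of $T\cap\Sigma_e$ runs along a central hexagon. If this curve is trivial, it gives a boundary circle of a component $S$ with $h_S>0$. If it is essential, then $T\cap\Sigma_e$ contains at least two essential curves, and none of them survives. Different tori give different curves, so \eqref{eq:z} follows.

Third, for $g_S\ge1$ we claim that
\begin{equation}\label{eq:curves}
 r_S\le 2(3g_S-3)\qquad\text{and}\qquad r_S+q_S\le 2(3g_S-3+n_S).
\end{equation}
By \eqref{eq:taut} and Lemma~\ref{lem:jsj}(a), no surviving curve has annulus components of $\widehat S$ cut along $\TT'$ on both of its sides. If $g_S=1$, this forces $r_S=0$. If $g_S\ge2$, the surviving curves fall into at most $3g_S-3$ isotopy classes on $\widehat S$, with at most two curves in each.

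For the second inequality, note that none of the $r_S+q_S$ curves bounds a disk or is boundary-parallel in $S$. So they fall into at most $3g_S-3+n_S$ isotopy classes on $S$. If a class contained three curves, one of them would have annulus components of $\Sigma^\circ$ cut along $\TT$ on both sides. By \eqref{eq:euler} these annuli contain no central hexagon, so they are vertical. By Lemma~\ref{lem:vertical} they are essential, contrary to Lemma~\ref{lem:jsj}(a). This proves \eqref{eq:curves}.

By \eqref{eq:X} and \eqref{eq:z}, inequality \eqref{eq:count} follows once we check that each $S$ with $h_S>0$ satisfies
\[
 \tfrac12r+\varepsilon+\tfrac18q+\tfrac14n\le\tfrac34h=3g-3+\tfrac32n ,
\]
where we have dropped the subscripts. If $g=0$, then $n\ge3$, and the inequality reads $\frac14n\le\frac32n-3$, which is true. If $g\ge1$, then by \eqref{eq:curves} and $n\ge1$ the left-hand side is
\[
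 \tfrac38r+\tfrac18(r+q)+1+\tfrac14n\le 3g-2+\tfrac12n\le3g-3+\tfrac32n .
\]

\medskip\noindent\textit{4. The decomposition of $\Gamma(\D)$.}
For an inner node $t$, let $\Phi_t$ be the subgraph of $\Gamma(\D)$ whose nodes are the pieces $v$ with $t\in H_v$ and whose arcs are the tori $T$ with $H_T=\{t\}$. Let $a_t$ be its number of arcs. By \eqref{eq:touch}, each of these tori is counted by $z_e$ for at least two arcs $e$ at $t$. Each route through $t$ uses exactly two arcs at $t$. Summing \eqref{eq:count} over the arcs at $t$ and dividing by two therefore gives
\[
 \tfrac12\sum_{e\ni t}|X_e|+\tfrac14a_t\le\tfrac38\sum_{e\ni t}m_e\le\tfrac34m .
\]
Also $|X_e|\le\frac34m_e\le\frac34m$ for each arc $e$ at $t$. Apply Lemma~\ref{lem:graph} with $w=\frac34m$, taking the third set to be empty if $t$ has degree two. We obtain a tree decomposition of $\Phi_t$, with bags of size at most $(3m+17)/4$, in which each of the sets $X_e$ lies in a bag.

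For every arc $e=tt'$ between inner nodes, join a bag containing $X_e$ in the decomposition of $\Phi_t$ to such a bag in that of $\Phi_{t'}$. The result is a tree decomposition of $\Gamma(\D)$. Indeed, a piece $v$ occurs in $\Phi_t$ exactly for the nodes $t$ of the non-empty subtree $H_v$, and it lies in $X_e$ for every arc $e$ of $H_v$. So its bags form a non-empty subtree. A torus $T$ is an arc of some $\Phi_t$ if $H_T$ is a single node. Otherwise $H_T$ contains an arc $e$, and both ends of $T$ lie in $X_e$. The width is at most $(3m+13)/4$.

Finally, $X_e=\emptyset$ whenever $e$ is incident to a leaf. If the routing is linear, each inner node has at most two inner neighbors. We can then use the last part of Lemma~\ref{lem:graph} and concatenate the resulting path decompositions.
\end{proof}

\section{An Extremal Construction}\label{sec:sharp}

The proof above indicates what an extremal example should look like. A level surface of genus $g$ should meet $3g-3$ different Seifert fibered pieces in annuli, and its $4g-2$ triangles should belong to only about $2g$ tetrahedra. We first show how to arrange the second condition.

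\paragraph{Flips and chains.} Consider a one-vertex triangulation of a closed surface of genus $g\ge1$. It has $4g-2$ triangles, and each edge lies in two distinct triangles. A \emph{flip} replaces an edge by the other diagonal of the quadrilateral formed by these two triangles. Any two such triangulations with the same vertex are related, up to isotopy, by flips \cite{HatcherFlip}. A \emph{chain} is a set of triangles that form a path in the dual graph. A triangulation is \emph{$c$-chained} if its triangles can be partitioned into at most $c$ chains.

A spanning tree of the dual graph determines a \emph{polygon}, obtained by cutting the surface along the edges that are not dual to arcs of the tree. A \emph{fan} of this polygon is the triangulation given by all diagonals from one corner. It is a single chain.

\begin{lemma}\label{lem:flip}
Let $c\ge2$. Any two $c$-chained one-vertex triangulations with the same vertex are related, up to isotopy, by flips through $(2c+1)$-chained triangulations.
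\end{lemma}

\begin{proof}
Call two triangulations \emph{linked} if they are so related. Suppose that a triangulation of a polygon $\Pi$ is partitioned into at most $c$ chains inside $\Pi$. Then it is linked to the fan at any corner $p$. To see this, repeatedly flip a diagonal that lies opposite to $p$ in a triangle at $p$. At all times the triangles at $p$ form one chain. They cover a subtree of the original dual tree, and the other triangles are unchanged. Removing a subtree leaves at most two subpaths of each original chain, so $2c+1$ chains suffice.

In particular, all fans of one polygon are linked. Next, suppose that two spanning trees of one dual graph differ by exchanging an arc. Then the second polygon $\Pi'$ arises from the first polygon $\Pi$ by cutting along a diagonal $d$ and regluing along a pair of sides. The fan of $\Pi$ at an end of $d$ is a triangulation of $\Pi'$ with two chains, so the fans of $\Pi$ and $\Pi'$ are linked.

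Any two spanning trees of a graph are related by exchanges. Two triangulations that differ by a flip have a polygon in common, given by a spanning tree through the arc dual to the flipped edge. Hence all fans of all polygons are linked. Finally, the chains of a $c$-chained triangulation extend to a spanning tree, so the triangulation is linked to a fan.
\end{proof}

\paragraph{Layering with few exposed tetrahedra.} A flip on the boundary of a triangulated 3-manifold is realized by \emph{layering}, that is, by gluing a tetrahedron onto the two triangles involved \cite{JRlayered}. This does not change the manifold. Layering is also the basis of the bound in \cite{HS19}. We gain a factor of two by keeping almost all boundary triangles in pairs that belong to a common tetrahedron.

\begin{proposition}\label{prop:layer}
Suppose that a closed, orientable $3$-manifold $\M$ is built from a solid torus by attaching $1$-handles and $2$-handles one at a time, in any order, and finally gluing in a solid torus. If the boundary at every stage is connected and has genus between $1$ and $g$, then $\pw(\M)\le2g+12$.
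\end{proposition}

\begin{proof}
\textit{1. A block for the handles.}
Take the one-tetrahedron solid torus, whose boundary is the two-triangle torus \cite{JRlayered}. Glue a second tetrahedron to it along one face, and glue a third to the second along one face. The result is a solid torus $U$ whose boundary has three vertices and six triangles. One of these triangles, $\Delta$, has three distinct vertices and so is embedded. The other five form a one-holed torus $Q$. Let $\mu$ be a meridian of $U$ in the interior of $Q$.

Gluing $U$ along $\Delta$ to a boundary triangle of a 3-manifold attaches a 1-handle and replaces that triangle by $Q$. Gluing $U$ along $Q$ to such a copy of $Q$ attaches a 2-handle along $\mu$ and replaces $Q$ by a triangle. Identifications on the boundary of the attaching region do not affect this description. Indeed, first attach a collar of that region in $U$, tapering to zero thickness at its boundary. This leaves the manifold unchanged, and the rest of $U$ is then attached along an embedded surface. Both operations take one-vertex boundary triangulations to one-vertex boundary triangulations.

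\medskip\noindent\textit{2. A triangulation of $\M$.}
Start with the one-tetrahedron solid torus. To attach a 1-handle, layer until the boundary is a fan, and glue on $U$ along $\Delta$. The new boundary is a fan with one triangle replaced by $Q$, and so it is 7-chained.

Each 2-handle is attached along a non-separating curve, and any two such curves are related by a homeomorphism of the surface. Hence the boundary has a triangulation of the form just described in which $\mu$ is isotopic to the attaching curve. Layer until this triangulation is reached, and glue on $U$ along $Q$. The new boundary is a fan.

At the end, layer until the boundary torus matches a one-tetrahedron triangulation of the final solid torus, and glue that in. By Lemma~\ref{lem:flip}, all boundary triangulations in this process can be taken to be 15-chained. We call the layerings and gluings used so far \emph{main steps}.

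\medskip\noindent\textit{3. Pairing the boundary triangles.}
A tetrahedron is \emph{exposed} if it has a face on the current boundary. We maintain a matching in the dual graph of the boundary such that any two matched triangles are faces of the same tetrahedron. Let $\nu$ be the number of matched pairs plus the number of unmatched triangles. Then at most $\nu$ tetrahedra are exposed.

We arrange that the matching has maximum size, among all matchings of the dual graph, before every main step. This is possible at the start. A 15-chained triangulation has a matching that misses at most 15 triangles, and hence at most 14 by parity. So before a main step we have $\nu\le(4g-2+14)/2=2g+6$. After the step, discard the pairs that have lost a triangle. At most five triangles are new, so now $\nu\le2g+11$.

If the matching is no longer maximum, it has an augmenting path $f_0f_1\dots f_{2s+1}$ \cite{Berge}. Layer twice on $f_0\cup f_1$, flipping their common edge and then flipping it back. The boundary triangulation is unchanged, but $f_0$ and $f_1$ are now faces of one tetrahedron. Match them, and discard the pair $f_1f_2$ if $s>0$. Continue with $f_2\cup f_3$, and so on. No such double layering increases $\nu$, and the last one enlarges the matching. Repeat until the matching is maximum again.

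For each main step and each double layering, form a bag from the tetrahedra added in it and those exposed just before it. These bags form a path decomposition of the final dual graph. They have size at most $\max\{(2g+6)+3,\,(2g+11)+2\}=2g+13$.
\end{proof}

\paragraph{The manifolds $\M_g$.} Let $g\ge4$ and $k=3g-3$. The graph $\Lambda$ of the prism over a $(g-1)$-gon is planar, cubic and 3-connected, and it has $k$ arcs. Embed it in a 2-sphere in $S^3$. Its exterior $V$ is a handlebody of genus $g$, and the meridians $c_1,\dots,c_k$ of the arcs cut $S=\partial V$ into pairs of pants. For any ordered pair of distinct arcs of $\Lambda$, some cycle contains the first and avoids the second. Taking linking numbers with these cycles shows that
\begin{equation}\label{eq:homology}
 [c_1],\dots,[c_k]\in H_1(V;\mathbb Z/2)\quad\text{are non-zero and pairwise distinct.}
\end{equation}

Write the double of $V$ as $V\cup(S\times[0,1])\cup V$. Choose disjoint annular neighborhoods $A_i\subset S$ of the curves $c_i$, and distinct heights $s_{ij}\in(0,1)$ for the pairs $i<j$. For each pair, remove thin open tubular neighborhoods of $c_i\times\{s_{ij}\}$ and $c_j\times\{s_{ij}\}$. Each of the two new boundary tori has a meridian and a longitude parallel to $S$. Glue these two tori by an orientation-reversing map that exchanges meridians and longitudes, and call the resulting torus $T_{ij}$. This defines a closed, orientable 3-manifold $\M_g$.

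\begin{claim}\label{claim:jsj}
The manifold $\M_g$ is irreducible, and $\Gamma(\D_g)$ contains the complete graph on $k$ nodes.
\end{claim}

\begin{proof}
What remains of $A_i\times[0,1]$ after the drilling is a product $N_i$ of a circle and a planar surface with $k$ boundary circles. Its fibers are parallel to $c_i$. The manifolds $N_i$ and $N_j$ meet along $T_{ij}$, where their fibers have different slopes.

The rest of $\M_g$ is a manifold $E$ that consists of two copies of $V$ glued along the pairs of pants. Every non-contractible simple closed curve in one of these pants is parallel to some $c_i$. By \eqref{eq:homology}, the pants are therefore incompressible in $V$, and so $E$ is irreducible. Since $E$ is connected and has $k>1$ boundary tori, its boundary is incompressible. The same holds for each $N_i$. Thus $\M_g$ is irreducible, and the tori $T_{ij}$ and $\partial E$ are incompressible in it.

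Cut $\M_g$ along these tori and along the JSJ tori of $E$. No resulting piece is $T^2\times I$. Each piece adjacent to $\partial E$ has at least two boundary tori, so if it is Seifert fibered, its fiber slopes are unique by (J2). Discard those tori of $\partial E$ along which two Seifert fiberings match. By (J2) and (J3), the remaining tori are the JSJ tori of $\M_g$.

Folding $E$ onto $V$ and using \eqref{eq:homology} shows that the curves $c_i$ are pairwise distinct in $H_1(E;\mathbb Z/2)$. Regular fibers of one Seifert fibered piece are homologous modulo two. So no piece of $E$ has been merged with two different $N_i$. Hence $N_1,\dots,N_k$ lie in distinct JSJ pieces, and the tori $T_{ij}$ join these pieces in pairs.
\end{proof}

\begin{claim}\label{claim:pw}
There is a constant $C$, independent of $g$, with $\pw(\M_g)\le2g+C$.
\end{claim}

\begin{proof}
Cut $\M_g$ along $S\times\{0,1\}$ and along one copy of $S$ between any two consecutive heights $s_{ij}$. We get two handlebodies and, for each pair $i<j$, a cobordism $W_{ij}$ from $S$ to $S$. Join $c_i$ to $c_j$ by an embedded arc in $S$ whose interior misses both curves. A regular neighborhood $P$ of this union is a pair of pants, and $c_i$ and $c_j$ are parallel to two of its boundary circles.

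The cobordism $W_{ij}$ is a product outside $P\times I$. The manifold that replaces $P\times I$ is a connected cobordism from $P$ to $P$, which is a product along $\partial P$. Up to the finitely many choices of signs in the gluing, it does not depend on $g$, $i$ or $j$. Fix a handle decomposition of it relative to $P\times\{0\}$ that consists of 1-handles followed by 2-handles. The number of 1-handles is at most a universal constant $b$.

In the induced handle decomposition of $W_{ij}$, all intermediate surfaces are connected. This is because the first and last ones are connected, 1-handles do not disconnect a surface, and 2-handles do not reconnect it. Their genera lie between $g$ and $g+b$. Together with the standard handles of the two handlebodies, this presents $\M_g$ as in Proposition~\ref{prop:layer}, with genus at most $g+b$. So $C=2b+12$ works.
\end{proof}

\begin{proof}[Finishing the proof of Theorem~\ref{thm:sharp}]
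Claim~\ref{claim:jsj} gives $\tw(\Gamma(\D_g))\ge k-1=3g-4$, and Claim~\ref{claim:pw} gives the upper bound on $\pw(\M_g)$. By Theorem~\ref{thm:main} we have $\tw(\M_g)\ge\frac23(3g-10)>2g-7$, so $\tw(\M_g)\ge2g-6$.
\end{proof}

\section{Applications}\label{sec:appl}

\begin{corollary}\label{cor:summand}
Let $\M$ be any closed, orientable $3$-manifold, and let $\D$ be the JSJ decomposition of an irreducible summand $\M'$ of $\M$. Then both inequalities in \eqref{eq:main} hold.
\end{corollary}

\begin{proof}
We may assume that $\M'$ contains a JSJ torus. Let $\tri$ be a triangulation of $\M$. Repeatedly crushing normal spheres in $\tri$ produces triangulations of all prime summands of $\M$, except possibly $S^2\times S^1$, $\mathbb{RP}^3$ and $L(3,1)$ \cite{JRefficient}. In particular it produces a triangulation $\tri'$ of $\M'$. Maria and Purcell \cite[Section~3]{MP} show that $\Gamma(\tri')$ is immersed in $\Gamma(\tri)$. That is, its nodes are distinct nodes of $\Gamma(\tri)$, and its arcs are represented by arc-disjoint trails in $\Gamma(\tri)$.

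Given a routing of $\tri$, assign to each triangle of $\tri'$ the leaf of one triangle on its trail. Keep the subtree spanned by these leaves and by the tetrahedra of $\tri'$. Each new route lies in the union of the old routes along the corresponding part of a trail, and different new routes use disjoint sets of old routes. So the congestion does not increase. A linear routing stays linear. Now apply Lemma~\ref{lem:routing} to $\tri$ and Proposition~\ref{prop:main} to $\tri'$.
\end{proof}

The next construction is essentially that of Lackenby \cite{Lackenby}. For an $n$-node graph $G$ of maximum degree $\Delta$, the version in \cite[Theorem~2]{HS} uses $O_\Delta(\pw(G)\cdot n)$ tetrahedra in order to make the gluings complicated.

\begin{corollary}\label{cor:linear}
Given a connected graph $G=(V,E)$ with $E\neq\emptyset$, one can construct in linear time a triangulation with $18|E|+6|V|$ tetrahedra of a closed, orientable, irreducible $3$-manifold $\M_G$ whose JSJ graph is $G$. It satisfies $\tw(G)\le\frac32\tw(\M_G)+6$ and $\pw(G)\le\frac32\pw(\M_G)+6$.
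\end{corollary}

\begin{proof}
For a node of degree $d$, take the product of a circle and a torus with $d$ holes. By \cite[Appendix~B]{HS} it has an explicit triangulation with $9d+6$ tetrahedra, in which each boundary torus has two triangles and has a fiber as one of its three edges. The orientation-preserving symmetries of the two-triangle torus permute these edges transitively. So for each arc of $G$ we can glue two boundary tori by an orientation-reversing simplicial map that does not match the fibers. The blocks are irreducible and have incompressible boundary, so $\M_G$ is irreducible. By (J2) and (J3) its JSJ graph is $G$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{corollary}\label{cor:genus}
A closed, orientable $3$-manifold of Heegaard genus $g$ has pathwidth at most $2g+12$.
\end{corollary}

\begin{proof}
For $g\ge1$, a Heegaard splitting of genus $g$ gives a decomposition as in Proposition~\ref{prop:layer}. For $g=0$, the 3-sphere has a triangulation with one tetrahedron.
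\end{proof}

\section{Discussion and Open Problems}\label{sec:disc}

Theorems~\ref{thm:main} and~\ref{thm:sharp} answer the first question of \cite{HS} with the optimal factor. The second question there concerns the complexity of computing $\tw(\M)$. A recent preprint of Bonnet \cite{Bonnet} shows that treewidth and pathwidth are NP-hard to approximate within any constant factor on cubic graphs. The reduction in \cite{HS} transfers this to 3-manifolds, and that consequence does not depend on the present paper.

We have not tried to optimize the additive terms.

\begin{question}
What are the smallest constants that can replace $6$ in \eqref{eq:main}?
\end{question}

The manifolds $\M_g$ are extremal because a level surface can cross a Seifert fibered piece in an annulus, at no cost in Euler characteristic. Hyperbolic pieces contain no essential annuli.

\begin{question}
What is the optimal factor in \eqref{eq:main} for manifolds all of whose JSJ pieces are hyperbolic?
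\end{question}

\appendix

\section{Decompositions of Sparse Graphs}

We first treat graphs without prescribed sets. An asymptotically stronger bound is known \cite{KMRR}, but we need an explicit additive constant.

\begin{lemma}\label{lem:sparse}
A graph with $a$ arcs has a path decomposition with bags of size at most $(a+11)/4$.
\end{lemma}

\begin{proof}
We may assume that the graph is simple and connected and that $a\ge1$. If some node has degree at least four, delete it, apply induction, and add it to every bag. So assume that all degrees are at most three.

Color the arcs one at a time, keeping the colored subgraph connected. Call a node \emph{active} if it is incident to both colored and uncolored arcs, and let $b$ be the number of active nodes. Whenever possible, choose an arc whose coloring does not increase $b$. After the first step $b\le2$, and each later step increases $b$ by at most one.

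Suppose that an increase is forced at a later step. Then no uncolored arc joins two active nodes. Moreover, each active node has two uncolored arcs, and hence exactly one colored arc. So there are at least $2b$ uncolored arcs. A spanning tree of the colored subgraph has at least $b$ leaves and maximum degree at most three, so it has at least $2b-3$ arcs. Thus $a\ge4b-3$ at such a step.

It follows that $b\le(a+7)/4$ at all times. For each step, take the bag consisting of the active nodes and the ends of the arc about to be colored. These bags form the required path decomposition.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:graph}]
We use induction on the number of nodes. Delete all loops and all arcs with both ends in the same $X_i$, since any decomposition of the required kind covers them. Let $a$ now denote the number of remaining arcs. Let $\mu(x)$ be the number of indices $i$ with $x\in X_i$, and call $x$ a \emph{terminal} if $\mu(x)\ge1$. The second hypothesis reads $\frac12\sum_x\mu(x)+\frac14a\le w$.

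\medskip\noindent\textit{Case 1: there are $s\le3$ terminals.}
Add all of them to every bag of the decomposition from Lemma~\ref{lem:sparse}. The bags then have size at most
\[
 s+\tfrac14(a+11)\le w+\tfrac12s+\tfrac{11}4\le w+\tfrac{17}4 .
\]

\medskip\noindent\textit{Case 2: some terminal $x\in X_i$ has $\mu(x)=1$ and degree at most one.}
Delete $x$. Let $X_i'$ be $X_i\setminus\{x\}$ together with the neighbor of $x$, if there is one. The hypotheses hold for the smaller graph with $X_i'$ in place of $X_i$ and the same $w$. In the decomposition given by induction, attach the new bag $X_i\cup X_i'$ to a bag containing $X_i'$. In the path case, attach it at the appropriate end. The new bag has size at most $w+1$.

\medskip\noindent\textit{Case 3: neither of the above applies.}
Now every terminal satisfies $\frac12\mu(x)+\frac14\deg(x)\ge1$. Since no arc has both ends in $X_i$, we get
\[
 |X_i|\le\sum_{x\in X_i}\bigl(\tfrac12\mu(x)+\tfrac14\deg(x)\bigr)\le w-\tfrac12\sum_{x\notin X_i}\mu(x).
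\]
So if $|X_i|>w-1$, then at most one terminal lies outside $X_i$. There are at least four terminals, so some terminal $x$ lies in every $X_i$ with $|X_i|>w-1$. Delete $x$ from the graph and from all three sets. Each set now has size at most $w-1$, and $\frac12\sum_i|X_i|+\frac14a$ has dropped by at least one. Apply induction with $w-1$, and add $x$ to every bag.

\medskip
In all three cases an empty $X_3$ stays empty, and the construction then yields a path decomposition with $X_1$ in the first bag and $X_2$ in the last.
\end{proof}

\end{document}
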